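\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\par\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\medskip\par}

\begin{document}
\title{The growth spectrum of diffeomorphisms\\ of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The growth sequence $\Gamma_n$ of a diffeomorphism $f$ of $[0,1]$ is the
largest value of the derivatives of $f^n$ and $f^{-n}$. Polterovich and
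Sodin proved that in class $C^2$ it is either exponential or $O(n^2)$. We
determine all growth types in this class. In the non-exponential case the
increments of $\sqrt{\Gamma_n}$ converge. Conversely, this property,
submultiplicativity and the convergence of $\sum 1/\Gamma_n$ are the only
restrictions, even up to asymptotic equality. We also realize every
sufficiently regular type, for instance $n^\beta$ with $1<\beta\le2$, by a
$C^\infty$-diffeomorphism. Finally, we show that the set of growth types
shrinks with each additional derivative.
\end{abstract}

\section{Introduction and main results}

By a diffeomorphism we mean a $C^1$-diffeomorphism of $[0,1]$ which fixes
both end points. Its {\it growth sequence} is
$$
\Gamma_n(f)=\max\big(\|(f^n)'\|_\infty,\|(f^{-n})'\|_\infty\big)
=\exp\|\log (f^n)'\|_\infty,\qquad n\in\ZZ .
$$
We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants,
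and $a_n\sim b_n$ if $a_n/b_n\to1$ as $n\to+\infty$. The $\asymp$-class of
$\Gamma_n(f)$ is a conjugacy invariant, the {\it growth type} of $f$. Its
study was proposed by D'Ambra and Gromov \cite{DG}. Let $\cS_r$, the {\it
growth spectrum} of class $C^r$, be the set of growth types of all
$C^r$-diffeomorphisms.

Two elementary restrictions are recorded in \cite{PS}. By the chain rule,
the sequence $\varphi_n=\Gamma_n(f)$ satisfies
\begin{equation}\label{A1}
\varphi_0=1,\qquad \varphi_{-n}=\varphi_n,\qquad
\varphi_{n+m}\le\varphi_n\varphi_m\qquad(n,m\in\ZZ).
\end{equation}
If $f\ne\id$, then also
\begin{equation}\label{A2}
\sum_{n}\frac1{\varphi_n}<\infty ,
\end{equation}
because the $n$-th step of the orbit of a non-fixed point has length at
least ${\rm const}/\Gamma_n(f)$.

Call $f$ {\it parabolic} if $f'=1$ on its set of fixed points $\Fix(f)$.
Otherwise $\Gamma_n(f)$ grows exponentially. The Gap Theorem of Polterovich
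and Sodin \cite{PS} states that $\Gamma_n(f)=O(n^2)$ for every parabolic
$C^2$-diffeomorphism. Borichev \cite{B} and Watanabe \cite{W} improved this
to $o(n^2)$ when $f''$ vanishes on $\Fix(f)$. More recently, Dinamarca Opazo
and Navas \cite{DN} proved that $\Gamma_n(f)/n^2$ always converges, and
computed the limit. Gaps in lower smoothness were found in \cite{B,BM}.

These theorems describe the top of the parabolic range. They do not tell
which sequences below $n^2$ occur, and such sequences can be very irregular
\cite{PS}. Our first result is a restriction which acts at every rate of
growth.

\begin{theorem}[Increments]\label{T1}
Let $f$ be a parabolic $C^2$-diffeomorphism. Then
$$
\sqrt{\Gamma_{n+1}(f)}-\sqrt{\Gamma_n(f)}
$$
tends to a finite limit as $n\to+\infty$.
\end{theorem}

Averaging over $n$, we recover the Gap Theorem and the convergence proved in
\cite{DN}. The theorem also excludes many subquadratic sequences. For
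example, let $d_n$ be the distance from $n$ to the nearest power of $2$.
Then $n^{3/2}(1+d_n)^{1/4}$ is not a growth type of class $C^2$: between
$n=4^k$ and $n=4^k+2^k$ its square root passes from the order $n^{3/4}$ to
the order $n^{13/16}$ in only $n^{1/2}$ steps.

Our second result says that there are no further restrictions. Call a
positive sequence $\{\varphi_n\}_{n\in\ZZ}$ {\it admissible} if it satisfies
\eqref{A1} and \eqref{A2}, and $\sqrt{\varphi_{n+1}}-\sqrt{\varphi_n}$ has a
finite limit as $n\to+\infty$.

\begin{theorem}[Realization]\label{T2}
For every admissible sequence $\{\varphi_n\}$ there is a parabolic
$C^2$-diffeomorphism $f$ with $\Fix(f)=\{0,1\}$ and
$\Gamma_n(f)\sim\varphi_n$.
\end{theorem}

\begin{cor}[The $C^2$ spectrum]\label{C}
The set $\cS_2$ consists exactly of the types of the constant sequence, of
the sequences $\gamma^n$ with $\gamma>1$, and of the admissible sequences.
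\end{cor}

\head{Proof:} The identity has $\Gamma_n=1$, and the map
$x\mapsto\gamma x/(1+(\gamma-1)x)$ has $\Gamma_n=\gamma^n$ for $n\ge0$.
Admissible sequences are realized by Theorem~\ref{T2}. Conversely, a
parabolic $C^2$-diffeomorphism $f\neq\id$ has an admissible growth sequence
by Theorem~\ref{T1}. A non-parabolic one has type $\gamma^n$; this is checked
at the end of Section~2. \qed

We turn to higher smoothness. Polterovich and Sodin suggested that the
parabolic part of $\cS_\infty$ might be reduced to the types $n^{(p+1)/p}$
and to types below every $n^{1+\eps}$. Borichev \cite{B} showed that
$n^{(p+1)/p}$ are indeed the parabolic types in the absence of {\it flat}
fixed points, that is, points where all derivatives of $f-\id$ vanish. But he
refuted the general picture by constructing, for any $\eps_n\to0$, a smooth
example with flat fixed points and $\Gamma_n\ge\eps_nn^2$. We show that the
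growth type of a smooth diffeomorphism can be prescribed exactly, anywhere in
the range allowed by \eqref{A2} and the Gap Theorem.

\begin{theorem}[No other gaps]\label{T3}
Let $\{\varphi_n\}_{n\ge1}$ be a positive non-decreasing sequence such that
$\varphi_n/n^2$ is non-increasing and $\sum1/\varphi_n<\infty$. Then there is
a $C^\infty$-diffeomorphism $f$ with $\Fix(f)=\{0,1\}$ and
$\Gamma_n(f)\asymp\varphi_n$. If $\varphi_n=o(n^2)$, then $f$ can be chosen
flat at both end points.
\end{theorem}

Thus $\cS_\infty$ contains $n^\beta$ for every $\beta\in(1,2]$, as well as
$n\log^2n$ and $n^2/\log n$. It is natural to hope that the monotonicity
assumptions can be dropped, so that Corollary~\ref{C} would hold in class
$C^\infty$. This is false, and it fails already in class $C^{2+\alpha}$.

\begin{theorem}[Growth detects smoothness]\label{T4}
For every integer $r\ge2$ there is a parabolic $C^r$-diffeomorphism whose
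growth type is not that of any diffeomorphism of class $C^{r+\alpha}$ with
$\alpha>0$. In particular,
$\cS_2\supsetneq\cS_3\supsetneq\cS_4\supsetneq\cdots$.
\end{theorem}

\subsection*{An outlook}

Corollary~\ref{C} settles the problem in the class considered in the Gap
Theorem. In higher smoothness our information is incomplete.
Theorem~\ref{T3} covers the regular sequences. The proof of Theorem~\ref{T4}
shows that smoothness limits the number of independent oscillations which a
growth sequence can make. We do not have a condition that is both necessary
and sufficient.

\begin{question}
Which admissible sequences represent elements of $\cS_r$ for a given $r$,
$3\le r\le\infty$?
\end{question}

Below, $c$ and $C$ denote positive constants whose values may change from
line to line.

\section{Convergence of the increments}

This section contains the proof of Theorem~\ref{T1}. Let $f\ne\id$ be a
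parabolic $C^2$-diffeomorphism. Put $v(x)=f(x)-x$ and $M=\|f''\|_\infty$, and
let $V$ be the total variation of $\log f'$. We need three standard lemmas.
The first is Denjoy's distortion estimate, and the second is a form of
Glaeser's inequality \cite{G}. Both were applied to growth sequences by
Borichev \cite{B}; see also \cite{BM}.

\begin{lemma}\label{Lden}
Let $x\notin\Fix(f)$, and let $J$ be the closed interval with end points $x$
and $fx$. Then for all $n\in\ZZ$ and $z\in J$
$$
e^{-V}\,\frac{v(f^nx)}{v(x)}\le (f^n)'(z)\le e^{V}\,\frac{v(f^nx)}{v(x)} .
$$
\end{lemma}

\head{Proof:} The ratio $v(f^nx)/v(x)=|f^nJ|/|J|$ is a value of $(f^n)'$ on
$J$. The intervals $f^jJ$ have disjoint interiors, so the oscillation of
$\log(f^n)'$ on $J$ is at most $V$. \qed

\begin{lemma}\label{Lgl}
We have $(v')^2\le2M|v|$. If $\xi\in\Fix(f)$ and $f''(\xi)=0$, then
$v'(x)^2/|v(x)|\to0$ as $x\to\xi$, $x\notin\Fix(f)$.
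\end{lemma}

\head{Proof:} Let $\lambda=|v'(x)|>0$, and suppose that $|v''|\le\eps$ at all
points of $[0,1]$ within distance $\lambda/\eps$ of $x$. Move from $x$ in the
direction in which $|v|$ decreases. At distance $s<\lambda/\eps$ we still
have $|v'|\ge\lambda-\eps s>0$. Since $v'=0$ on $\Fix(f)$, we meet no fixed
point, and in particular no end point. Hence
$$
|v(x)|\ge\int_0^{\lambda/\eps}(\lambda-\eps s)\,ds=\frac{\lambda^2}{2\eps}.
$$
The choice $\eps=M$ is always allowed. If $x\to\xi$ and $f''(\xi)=0$, then
$\lambda\to0$, so any given $\eps>0$ is eventually allowed. \qed

Each component $I$ of $[0,1]\setminus\Fix(f)$ has one attracting and one
repelling end point. Call $I$ {\it quadratic} if $f''\neq0$ at the repelling
one. The next lemma rests on the product formula of Szekeres \cite{Sz}, whose
relevance to this problem was pointed out in \cite{DN}.

\begin{lemma}\label{Lsz}
Let $I$ be a quadratic component with repelling end point $\xi$, and let
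$a=|f''(\xi)|/2$. There is a positive continuous function $\Phi$ on $I$ such
that, as $n\to+\infty$,
$$
n^2|v(f^{-n}y)|\to\frac1a,\qquad n\,v'(f^{-n}y)\to2,\qquad
\frac{(f^n)'(f^{-n}y)}{n^2}\to\Phi(y),
$$
uniformly for $y$ in compact subsets of $I$.
\end{lemma}

\head{Proof:} After a reflection we may assume that $\xi$ is the left end
point. As $x\searrow\xi$ we have $v(x)\sim a(x-\xi)^2$ and
$v'(x)\sim2a(x-\xi)$, whence
$$
\frac1{x-\xi}-\frac1{fx-\xi}\to a .
$$
Summing along the orbit $z_j=f^{-j}y$, we get $an(z_n-\xi)\to1$, uniformly on
compact sets. This gives the first two limits. Next,
$v(z_{j-1})/v(z_j)=f'(\zeta_j)$ for some $\zeta_j\in[z_j,z_{j-1}]$, so
$$
(f^n)'(z_n)\,\frac{v(z_n)}{v(y)}=\prod_{j=1}^n\frac{f'(z_j)}{f'(\zeta_j)} .
$$
The absolute values of the logarithms of the factors with $j>n$ add up to at
most the variation of $\log f'$ on $[\xi,z_n]$. Thus the left-hand side
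converges to a positive continuous function, uniformly on compact sets. This
gives the third limit. \qed

Put $G_n=\max(f^n)'$ and $w_n=\sqrt{G_n}$. Applying Lemma~\ref{Lden} at the
points $f^{-n}y$, for one $y\notin\Fix(f)$, we see that $G_n\to\infty$.
Choose $x_n$ with $(f^n)'(x_n)=G_n$, and put
$$
y_n=f^nx_n,\qquad \sigma_n=\tfrac12\,w_n\,v'(x_n).
$$
For large $n$ the point $x_n$ is not fixed, and Lemma~\ref{Lden} gives
\begin{equation}\label{small}
G_n|v(x_n)|\le e^V|v(y_n)|\le e^V .
\end{equation}
The numbers $\sigma_n$ control the increments of $w_n$. To see this we shift
the extremal orbit by one step, as in \cite{PS}, but we look at first
differences instead of second ones.

\begin{lemma}[Increment lemma]\label{Linc}
The sequence $\sigma_n$ is bounded, and
$$
\sigma_n-o(1)\le w_{n+1}-w_n\le\sigma_{n+1}+o(1).
$$
\end{lemma}

\head{Proof:} By \eqref{small} and Lemma~\ref{Lgl},
\begin{equation}\label{sig}
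\sigma_n^2\le\frac{e^V}4\,\frac{v'(x_n)^2}{|v(x_n)|}\le\frac{Me^V}2 .
\end{equation}
Evaluating $(f^{n+1})'$ at $f^{-1}x_n$ and at $x_{n+1}$, we get
$$
f'(f^{-1}x_n)\,G_n\le G_{n+1}\le f'(x_{n+1})\,G_n .
$$
By \eqref{small}, $|x_n-f^{-1}x_n|\le|v(x_n)|/\min f'=O(w_n^{-2})$. Therefore
$$
f'(f^{-1}x_n)=1+\frac{2\sigma_n}{w_n}+O(w_n^{-2}),\qquad
f'(x_{n+1})=1+\frac{2\sigma_{n+1}}{w_{n+1}} .
$$
Taking square roots, we obtain $w_{n+1}\ge w_n+\sigma_n-O(1/w_n)$ and
$w_n\ge w_{n+1}-\sigma_{n+1}-O(1/w_{n+1})$. \qed

Let $\kappa\ge0$ be such that $\kappa^2$ is the supremum of $\Phi$ over all
quadratic components, with $\kappa=0$ if there are none. By Lemma~\ref{Lsz},
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac{w_n}n\ge\kappa ,
\end{equation}
so $\kappa$ is finite by Lemma~\ref{Linc}. The localization of $y_n$ in the
next proof is a variant of an argument from \cite{DN}.

\begin{lemma}\label{Llim}
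Every limit point of the sequence $\sigma_n$ equals $0$ or $\kappa$.
\end{lemma}

\head{Proof:} Pass to a subsequence along which $\sigma_n$ converges and
$x_n\to\xi$. By \eqref{small}, $\xi$ is a fixed point. If $f''(\xi)=0$, then
$\sigma_n\to0$ by \eqref{sig} and Lemma~\ref{Lgl}.

Suppose that $f''(\xi)\ne0$. Then $\xi$ is isolated in $\Fix(f)$, and we may
assume that all $x_n$ lie in one component $I$ adjacent to $\xi$. If $\xi$
were the attracting end of $I$, we would have $f'<1$ along the whole forward
orbit of $x_n$, and hence $G_n<1$. So $\xi$ is the repelling end, $I$ is
quadratic, and $G_n\ge cn^2$ by Lemma~\ref{Lsz}. After a reflection, $\xi$ is
the left end of $I$. Choose $p\in I$ such that $f'$ is strictly increasing on
$[\xi,p]$. Then $v$ increases there as well.

If $y_n\le p$, then $(f^n)'(fx_n)=G_nf'(y_n)/f'(x_n)>G_n$, which is
impossible. Thus $y_n>p$, and $f^{-n}p<x_n<p$ for large $n$. By
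Lemma~\ref{Lsz}, $v(x_n)\ge v(f^{-n}p)\ge c/n^2$. Now \eqref{small} shows
that $v(y_n)\ge c$. Hence we may assume that $y_n\to y\in I$. By
Lemma~\ref{Lsz}, along our subsequence
$$
\frac{w_n}n\to\sqrt{\Phi(y)}\le\kappa,\qquad n\,v'(x_n)\to2 .
$$
In view of \eqref{low}, the first limit equals $\kappa$. So
$\sigma_n\to\kappa$. \qed

\head{Proof of Theorem~\ref{T1}:} The case $f=\id$ is trivial, so let $f$ be
as above. If $\kappa=0$, then $\sigma_n\to0$ by Lemma~\ref{Llim}. If
$\kappa>0$, then for large $n$ each $\sigma_n$ is within $\kappa/4$ of $0$ or
of $\kappa$. By Lemma~\ref{Linc}, $\sigma_{n+1}\ge\sigma_n-o(1)$, so only
finitely many passages from the second position to the first are possible.
Hence $\sigma_n$ converges in both cases. By Lemma~\ref{Linc},
$w_{n+1}-w_n$ converges too; by \eqref{low}, the limit is $\kappa$.

The same applies to $f^{-1}$, so $\sqrt{\Gamma_n(f)}$ is the maximum of two
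sequences with convergent increments. If the two limits differ, one of the
sequences eventually dominates. If they coincide, we use that each increment
of the maximum lies between the corresponding increments of the two
sequences. \qed

\subsection*{The non-parabolic case}

Let $f$ be a non-parabolic $C^2$-diffeomorphism, and let $\gamma>1$ be the
maximum of $\max(f',1/f')$ on $\Fix(f)$. Clearly $\Gamma_n(f)\ge\gamma^n$. We
claim that $f'\le\gamma+C|v|$. Otherwise there are points $z_j$ with
$f'(z_j)-\gamma>j|v(z_j)|$. A subsequence converges to a fixed point $\xi$,
and necessarily $f'(\xi)=\gamma$. Near $\xi$ we have $|v(z)|\ge c|z-\xi|$ and
$f'(z)-\gamma\le C|z-\xi|$, a contradiction. Since $\sum_j|v(f^jx)|\le1$, the
claim yields $(f^n)'(x)\le e^C\gamma^n$ for $n\ge0$. The same holds for
$f^{-1}$. Thus $\Gamma_n(f)\asymp\gamma^n$. \qed

\section{Diffeomorphisms with prescribed growth}

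Here we prove Theorems~\ref{T2} and~\ref{T3}. As in \cite[Section~3]{PS}, the
examples are translations of the line, viewed in a coordinate of finite total
length. For a $C^\infty$-function $W:\RR\to(0,\infty)$ put
$$
X_0=W^{-2},\qquad X_{m+1}=W^2X_m' .
$$
In particular,
\begin{equation}\label{X12}
X_1=-2W'/W,\qquad X_2=2\big((W')^2-WW''\big).
\end{equation}
By induction, $X_m/W^{2m-2}$ is a linear combination of products
$\prod_i(W^{(j_i)}/W)$ with $j_i\ge1$ and $\sum j_i=m$. Hence at any point
\begin{equation}\label{Xm}
|W^{(j)}|\le B^jW\quad(1\le j\le m)\qquad\Longrightarrow\qquad
|X_m|\le C_mB^mW^{2m-2}.
\end{equation}

\begin{lemma}\label{Lflow}
Let $2\le r\le\infty$. Suppose that $\int_\RR W^{-2}<\infty$, that $X_0$ and
$X_1$ tend to $0$ at $\pm\infty$, and that $X_m$ has finite limits at
$\pm\infty$ for each integer $m\le r$. Then there is a parabolic
$C^r$-diffeomorphism $f$ with $\Fix(f)=\{0,1\}$ and
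$$
\sqrt{\Gamma_n(f)}=\sup_{|t-s|=n}\frac{W(t)}{W(s)},\qquad n\ge1 .
$$
If $r=\infty$ and all the limits vanish, then $f$ is flat at the end points.
\end{lemma}

\head{Proof:} The function $x(t)=\int_{-\infty}^tW^{-2}$ maps $\RR$ onto a
finite interval $(0,L)$. Define a vector field $X$ there by
$X(x(t))=W(t)^{-2}$. Then $X^{(m)}(x(t))=X_m(t)$. So $X$ extends to a
$C^r$-field on $[0,L]$, with $X=X'=0$ at the end points. Its time-one map $f$
is a parabolic $C^r$-diffeomorphism of $[0,L]$, which is flat at the end
points if $X$ is. We have $f^n(x(t))=x(t+n)$, and therefore
$(f^n)'(x(t))=W(t)^2/W(t+n)^2$ for $n\in\ZZ$. It remains to rescale $[0,L]$
linearly. \qed

\head{Proof of Theorem~\ref{T2}:} We take for $W$ a smoothing of
$w_n=\sqrt{\varphi_n}$. Let $\kappa=\lim(w_{n+1}-w_n)$. By \eqref{A2},
$w_n\to\infty$, and so $w_{n+1}/w_n\to1$. Choose positive numbers
$\eps_n\to0$ such that $|w_{j+1}-w_j-\kappa|\le\eps_n$ for all $j\ge n$.
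Define integers $t_k$ by
$$
t_0=1,\qquad t_{k+1}=t_k+\ell_k,\qquad
\ell_k=\big\lceil\sqrt{\eps_{t_k}}\,w_{t_k}\big\rceil .
$$
The number $d_k=w_{t_{k+1}}-w_{t_k}-\kappa\ell_k$ satisfies
$|d_k|\le\eps_{t_k}\ell_k$. Fix a $C^\infty$-function $\psi:[0,1]\to[0,1]$
equal to $0$ near $0$ and to $1$ near $1$, and put
$$
W(t)=w_{t_k}+\kappa(t-t_k)+d_k\,\psi\Big(\frac{t-t_k}{\ell_k}\Big),
\qquad t_k\le t\le t_{k+1}.
$$
This function is $C^\infty$, since it is affine with slope $\kappa$ near each
$t_k$. As $\ell_k=o(w_{t_k})$, both $W(t)$ and $w_{\lfloor t\rfloor}$ equal
$(1+o(1))w_{t_k}$ on $[t_k,t_{k+1}]$. On the same interval
$$
|W'-\kappa|\le C\eps_{t_k},\qquad
|WW''|\le C\,w_{t_k}\frac{\eps_{t_k}}{\ell_k}\le C\sqrt{\eps_{t_k}} .
$$
Modify $W$ on a bounded interval and extend it to an even $C^\infty$-function
on $\RR$ with $W\ge W(0)=1$. Then $W(t)/w_{\lfloor t\rfloor}\to1$ as
$t\to\pm\infty$, so $\int W^{-2}<\infty$ by \eqref{A2}. By \eqref{X12},
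$X_0\to0$, $X_1\to0$ and $X_2\to2\kappa^2$. Let $f$ be given by
Lemma~\ref{Lflow} with $r=2$.

We have $\sqrt{\Gamma_n(f)}\ge W(n)\sim w_n$. For the opposite estimate, fix
$\delta>0$ and choose $T$ such that
$|\log(W(t)/w_{\lfloor t\rfloor})|\le\delta$ for $|t|\ge T$. Let $|t-s|=n$.
There are three cases.
\begin{itemize}
\item If $|s|,|t|\ge T$, then $W(t)/W(s)\le e^{2\delta}w_n$ by \eqref{A1}.
\item If $|s|\le T$, then $\big||t|-n\big|\le T$, so
$W(t)/W(s)\le W(t)=(1+o(1))w_n$, uniformly in $s$.
\item If $|t|\le T$, then $W(t)/W(s)$ is bounded independently of $n$.
\end{itemize}
Since $\delta$ is arbitrary, $\Gamma_n(f)\sim\varphi_n$. \qed

We now prove Theorem~\ref{T3}. Let $w$ be the piecewise linear function on
$[0,\infty)$ which equals $\sqrt{\varphi_n}$ at the integers $n\ge1$ and is
constant on $[0,1]$. Then $w$ is non-decreasing, $w(t)/t$ is non-increasing,
and $\int_0^\infty w^{-2}<\infty$. If $w(t)/t$ has a positive limit, then
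$\varphi_n\asymp n^2$. In this case $W(t)=\sqrt{1+t^2}$ will do: the
corresponding vector field is $\sin^2x$ on $[0,\pi]$, and
$n\le\sqrt{\Gamma_n(f)}\le n+1$. From now on we assume that $w(t)/t\to0$.

\head{Idea of the construction:} The choice $W\approx w$ does not work in
general: for $w(t)=t^{\beta/2}$ it gives the field $x^{\beta/(\beta-1)}$,
which is seldom smooth. However, \eqref{X12} shows that $X_2$ is constant
whenever $W$ is an arc of a sinusoid. The field is then a quadratic
polynomial, as on the intervals used by Borichev \cite[Section~3]{B}. We
therefore build $W$ from sine arcs, starting a new arc each time $w(t)/t$
drops by a factor of $4$. Between the arcs $W$ falls far below $w$. We
compensate for this by using the two ends of the interval, with the dips
placed at different times.

\head{Formal construction:} For $k\ge0$ put $s_k=4^{-k}$, and choose $T_k>0$
with $w(T_k)=s_kT_k$. The monotonicity properties of $w$ give
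$$
T_{k+1}\ge4T_k,\qquad s_{k+1}\le w(t)/t\le s_k\quad(T_k\le t\le T_{k+1}).
$$
The intervals $[T_k/2,T_k]$ are disjoint, so
$$
\sum_k\frac1{s_k^2T_k}=\sum_k\frac{T_k}{w(T_k)^2}\le2\int_0^\infty w^{-2}<\infty .
$$
For $k\ge1$ put $\rho_k=\min(T_k/2,\,k^2/s_k^2)$ and
$\delta_k=1/(s_k^2\rho_k)$. Then
\begin{equation}\label{del}
\delta_k\ge k^{-2},\qquad\sum_k\delta_k<\infty .
\end{equation}
Let $\cT=\{T_0,T_1,\dots\}$ and $L_k=T_{k+1}-T_k$. Define
$$
P(t)=\frac{s_kL_k}\pi\,\sin\frac{\pi(t-T_k)}{L_k},\qquad T_k\le t\le T_{k+1}.
$$
On this interval $\frac2\pi s_k\dist(t,\cT)\le P(t)\le s_k\dist(t,\cT)$, and
$|P^{(j)}|\le s_k(\pi/L_k)^{j-1}$ for $j\ge1$.

Fix a $C^\infty$-function $\chi:\RR\to[0,1]$ supported in $(-1,1)$ and equal
to $1$ on $[-\frac12,\frac12]$. The intervals $Z_k=[T_k-\rho_k,T_k+\rho_k]$,
$k\ge1$, are disjoint. Put $U=P$ outside them, and
$$
U=(1-\chi_k)P+\chi_k\,s_k\rho_k\quad\text{on }Z_k,\qquad
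\chi_k(t)=\chi\Big(\frac{t-T_k}{\rho_k}\Big).
$$
Then $U$ is a positive $C^\infty$-function on $(T_0,\infty)$. Finally, let $W$
be a positive $C^\infty$-function on $\RR$ such that
$$
W(t)=U(t)\quad(t\ge T_1),\qquad W(t)=U(-t/2)\quad(t\le-2T_1).
$$

\head{Smoothness:} We check the hypotheses of Lemma~\ref{Lflow} at $+\infty$.
Those at $-\infty$ follow by the linear change of variable. On $Z_k$ we have
$\frac12|t-T_k|\le\dist(t,\cT)\le|t-T_k|$. Moreover, $L_{k-1}$ and $L_k$ are
at least $\rho_k$. Hence
\begin{equation}\label{zone}
c\,s_k\rho_k\le U\le C\,s_k\rho_k,\qquad
|U^{(j)}|\le C_j\,s_k\rho_k^{1-j}\qquad\text{on }Z_k .
\end{equation}
By \eqref{Xm}, on $Z_k$
$$
|X_m|\le C_m\,\rho_k^{-m}(s_k\rho_k)^{2m-2}=C_m\,s_k^2\,\delta_k^{2-m}.
$$
By \eqref{del}, this tends to $0$ as $k\to\infty$ for every $m\ge0$.

Between $Z_k$ and $Z_{k+1}$ we have $U=P$. There $|U'|\le s_k$ and
$U\ge c\,s_k\min(\rho_k,\rho_{k+1})$, where
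$s_k\rho_k=1/(s_k\delta_k)\to\infty$. So $X_0$ and $X_1$ tend to $0$ on these
intervals too. Also $X_2=2s_k^2$ by \eqref{X12}, and hence $X_m=0$ for
$m\ge3$.

The integral of $U^{-2}$ over $Z_k$ is at most $C\delta_k$. Over the interval
between $Z_k$ and $Z_{k+1}$ it is at most
$Cs_k^{-2}(\rho_k^{-1}+\rho_{k+1}^{-1})\le C(\delta_k+\delta_{k+1})$. So
$W^{-2}$ is integrable. Lemma~\ref{Lflow} gives a $C^\infty$-diffeomorphism
$f$ which is flat at the end points.

\head{Growth:} The estimates for $P$ and \eqref{zone} show that for
$t\ge T_1$
\begin{equation}\label{U}
c\,\frac{w(t)}t\dist(t,\cT)\le U(t)\le Cw(t),\qquad
|U'(t)|\le C\,\frac{w(t)}t .
\end{equation}
Since $T_{k+1}\ge4T_k$, at least one of the points $t=n$ and $t=n/2$
satisfies $\dist(t,\cT)\ge t/10$. Hence for large $n$
$$
W(0)\sqrt{\Gamma_n(f)}\ge\max\big(W(n),W(-n)\big)\ge c\,w(n/2)\ge c\,w(n)/2 .
$$
For the upper bound, note that $\inf W>0$, and let $|t-s|=n\ge1$. If
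$|t|\le2n+2T_1$, then $W(t)\le Cw(|t|)\le Cw(n)$. Otherwise the segment
between $s$ and $t$ lies outside $[-n-2T_1,n+2T_1]$. By \eqref{U},
$|W'|\le Cw(n)/n$ on it, so $W(t)\le W(s)+Cw(n)$. In both cases
$W(t)/W(s)\le Cw(n)$. Thus $\Gamma_n(f)\asymp\varphi_n$, and
Theorem~\ref{T3} is proved. \qed

\section{Growth types which detect smoothness}

It remains to prove Theorem~\ref{T4}. Fix an integer $r\ge2$.

\head{Idea of the proof:} We show that a $C^r$-diffeomorphism can store about
$N^{1/r}$ arbitrary bits in the terms $\Gamma_n$ with $N\le n<2N$. For a
smoother diffeomorphism these bits can be recovered from a much shorter
description of its orbits. This is a counting argument in the spirit of the
entropy comparisons between classes of smooth functions \cite{KT}.

\head{The family of examples:} Let $N$ run over the sufficiently large powers
of $4$. Put
$$
\ell=\big\lceil N^{1-1/r}\log^6N\big\rceil,\qquad
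\nu=\Big\lfloor\frac N{3\ell}\Big\rfloor,\qquad
n_i=N+(3i-2)\ell\quad(1\le i\le\nu).
$$
The intervals $[n_i-\ell,n_i+2\ell)$ are disjoint and lie in $[N,2N)$. For
each $N$ take a set $B_N\subset\{1,\dots,\nu\}$, to be specified later. With
$\chi$ as in Section~3, put
$$
W(t)=\sqrt t\,\log t\,\Big(1+\log N\sum_{i\in B_N}
\chi\Big(\frac{t-n_i}\ell\Big)\Big),\qquad N\le t\le4N .
$$
Extend $W$ to a positive even $C^\infty$-function on $\RR$.

\begin{lemma}\label{Lex}
For any choice of the sets $B_N$ there is a parabolic $C^r$-diffeomorphism
$f$ with $\Gamma_n(f)\asymp W(n)^2$.
\end{lemma}

\head{Proof:} Since $W(t)\ge\sqrt t\log t$ for large $t$, the function
$W^{-2}$ is integrable and tends to $0$. On $[N,4N]$ we have
$W^2\le CN\log^4N$ and $|W^{(j)}|\le(C\ell^{-1}\log N)^jW$ for $1\le j\le r$.
By \eqref{Xm},
$$
|X_m|\le C\,N^{m/r-1}(\log N)^{-m}\to0,\qquad1\le m\le r .
$$
Let $f$ be given by Lemma~\ref{Lflow}. Then $\sqrt{\Gamma_n(f)}\ge W(n)/W(0)$.

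For the upper bound we use the estimates
$$
\frac{|W'(t)|}{W(t)}\le\frac C{\sqrt{1+|t|}},\qquad
c\le\frac{W(t)}{\sqrt{1+|t|}}\le C\log^2(2+|t|).
$$
The first one holds because $r\ge2$. Let $|t-s|=n$, where $n$ is large. If
$|s|\le\sqrt n$, the first estimate gives $W(t)\le CW(n)$. If $|s|\ge2n^2$,
it gives $W(t)\le CW(s)$. For the remaining $s$, the second estimate gives
$W(t)/W(s)\le Cn^{1/4}\log^2n$. In all cases $W(t)/W(s)\le CW(n)$. \qed

Put $H=\log(N\log^2N)$ and $K=\log\log N$. By Lemma~\ref{Lex}, any
diffeomorphism with the same growth type as $f$ satisfies
\begin{equation}\label{bit0}
\log\Gamma_n=H+O(1)\qquad(n_i\le n<n_i+2\ell,\ \ i\notin B_N),
\end{equation}
\begin{equation}\label{bit1}
\log\Gamma_{n_i}=H+2K+O(1),\qquad\log\Gamma_{n_i+\ell}=H+O(1)
\qquad(i\in B_N).
\end{equation}
Here and below the implied constants may depend on the diffeomorphisms, but
not on $N$ or $i$.

\head{Choice of the sets $B_N$:} A {\it record} is a list of at most
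$\nu/\log^2N$ triples $(\lambda_p,a_p,b_p)$, $p=1,2,\dots$, of integers from
$[0,2N]$. Given a record, place intervals of integers $J_1,J_2,\dots$ on
$\ZZ$ so that
$$
\max J_p-\min J_p=a_p,\qquad\min J_{p+1}-\max J_p=b_p .
$$
The record {\it encodes} the set of those $i\in\{1,\dots,\nu\}$ for which
there are $p<q$, $j\in J_p$ and $j'\in J_q$ with
$$
n_i\le j'-j<n_i+2\ell,\qquad|\lambda_p-\lambda_q|\ge H+K .
$$
The number of records is at most $2(2N+1)^{3\nu/\log^2N}$, which is less than
$2^\nu$ for large $N$. We choose for $B_N$ a set which no record encodes.
This fixes $f$.

\medskip
Suppose now that $g$ is a diffeomorphism of class $C^{r+\alpha}$ with
$\Gamma_n(g)\asymp\Gamma_n(f)$. We may assume that $0<\alpha<1$. Since its
growth is unbounded and subexponential, $g$ is parabolic and $g\ne\id$. Put
$v=g-\id$. Select one orbit $\{z_j\}_{j\in\ZZ}$, $z_{j+1}=gz_j$, in each
component of $[0,1]\setminus\Fix(g)$, and put $u_j=-\log|v(z_j)|\ge0$. By
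Lemma~\ref{Lden},
\begin{equation}\label{orb}
\log\Gamma_n(g)=\sup|u_{j+n}-u_j|+O(1),
\end{equation}
where the supremum is taken over all selected orbits and all $j$.

A {\it step} is the closed interval with end points $z_j$ and $z_{j+1}$. It
is {\it fast} if $|v'|>1/\ell$ at some point of it, and {\it slow} otherwise.
The ratio $v(z_{j+1})/v(z_j)$ is a value of $g'$ on the step. Hence
\begin{equation}\label{slow}
|u_{j+1}-u_j|\le2/\ell\qquad\text{for every slow step.}
\end{equation}
A {\it block} is a finite set of consecutive points of a selected orbit on
which $\lfloor u_j\rfloor$ is constant. This constant is its {\it label}.

\begin{lemma}\label{Lbl}
For large $N$, the end points of all fast steps can be covered by at most
$\nu/\log^2N$ disjoint blocks with labels in $[0,2N]$.
\end{lemma}

\head{Proof:} Put $\theta=1/(r-1+\alpha)$. Since $v'\in C^{r-1+\alpha}$, we
can cut $[0,1]$ into $O(\ell^\theta)$ equal intervals, on each of which $v'$
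differs from a polynomial $R$ of degree at most $r-1$ by at most $1/(4\ell)$.
Where $R$ is not constant, cut also at the points with $|R|=3/(4\ell)$. We
obtain $O(\ell^\theta)$ cut points, including $0$ and $1$. On each
complementary open interval either $|v'|\le1/\ell$ throughout, or
$|v'|\ge1/(2\ell)$ throughout. In the latter case call the interval {\it
steep}.

A steep interval contains no fixed point. On it $v$ is monotone, and
$c\ell^{-2}\le|v|\le1$ by Lemma~\ref{Lgl}. So it meets at most one selected
orbit, in finitely many consecutive points, and these split into
$O(\log\ell)$ blocks with labels $O(\log\ell)$.

A fast step which is not contained in a steep interval contains a cut point,
and each cut point belongs to at most two steps. Take as one-point blocks
those end points of such steps that are not yet covered. Their labels are
also $O(\log\ell)$. Indeed, by Lemma~\ref{Lgl} a fast step contains a point
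$z$ with $|v(z)|\ge c\ell^{-2}$, while
$$
|v(z)|\le(1+\|v'\|_\infty)\,|v(z_j)|,\qquad
|v(z_{j+1})|\ge(\min g')\,|v(z_j)| .
$$
The total number of blocks is
$O(\ell^\theta\log\ell)=N^{\theta(r-1)/r+o(1)}$. Since $\theta(r-1)<1$ and
$\nu=N^{1/r+o(1)}$, the lemma follows. \qed

\head{Proof of Theorem~\ref{T4}:} Take $N$ large. List the blocks of
Lemma~\ref{Lbl} orbit by orbit, and in the order of time within each orbit.
Let $\lambda_p$ be the label of the $p$-th block, and $a_p$ the time from its
first point to its last one. Let $b_p$ be the time from its last point to the
first point of the next block. If there is no next block on the same orbit,
put $b_p=2N$. Finally, replace every $a_p$ and $b_p$ which exceeds $2N$ by
$2N$.

We obtain a record. For $p<q$, the differences between elements of $J_q$ and
$J_p$ are the integers from $D$ to $D+a_p+a_q$, where
$D=b_p+a_{p+1}+\dots+b_{q-1}$. The truncation does not affect the part of
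this set below $2N$. So the differences less than $2N$ are exactly the times
less than $2N$ in which $g$ carries a point of the $p$-th block to a point of
the $q$-th one. We claim that the record encodes $B_N$.

Let $i\notin B_N$. By \eqref{bit0} and \eqref{orb}, we have
$|u_{j'}-u_j|\le H+O(1)$ whenever $n_i\le j'-j<n_i+2\ell$. The corresponding
labels differ by less than $H+K$, so $i$ is not in the encoded set.

Let $i\in B_N$. By \eqref{bit1} and \eqref{orb}, there are a selected orbit
and an index $j$ such that
$$
|u_{j+n_i}-u_j|\ge H+2K-O(1),
$$
whereas $|u_{j+n_i}-u_{j-\ell}|$ and $|u_{j+n_i+\ell}-u_j|$ are at most
$H+O(1)$. Hence $u$ changes by more than $2$ between the times $j-\ell$ and
$j$, and also between the times $j+n_i$ and $j+n_i+\ell$. By \eqref{slow},
both ranges contain fast steps. Let $j'$ be the time at which the last fast
step of the first range ends. Let $j''$ be the time at which the first fast
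step of the second range begins. Then $n_i\le j''-j'<n_i+2\ell$, and by
\eqref{slow}
$$
|u_{j'}-u_j|\le2,\qquad|u_{j''}-u_{j+n_i}|\le2 .
$$
The points $z_{j'}$ and $z_{j''}$ belong to blocks whose labels differ by at
least $H+2K-O(1)\ge H+K$. So $i$ is in the encoded set.

Thus $B_N$ is encoded by a record, contrary to its choice. No such $g$
exists. \qed

\end{document}
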